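\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\ax}{\mathcal{A}}
\newcommand{\bx}{\mathcal{B}}
\newcommand{\dx}{\mathcal{D}}
\newcommand{\lx}{\mathcal{L}}
\newcommand{\px}{\mathcal{P}}
\newcommand{\ux}{\mathcal{U}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\fz}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\lge}{\langle}
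\newcommand{\rge}{\rangle}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cb}{\operatorname{cb}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}

\title[Matrix approximation of Markov semigroups]{Gromov--Hausdorff approximation of quantum Markov semigroups: nuclear algebras and free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study limits of matrix algebras whose Lipschitz norms are given by the carr\'e du champ of a Markov semigroup. A semigroup with curvature bounded below and compact matricial Lipschitz balls is such a limit, uniformly over operator valued coefficients, if and only if its trace is quasidiagonal. This forces nuclearity, and is equivalent to it under the UCT. With scalar coefficients the amenability obstruction disappears. We prove that spectral approximation by matrix algebras is preserved by reduced free products, and that it can be improved to convergence in the Gromov--Hausdorff propinquity. In particular, the reduced C$^*$-algebra of a free group with its Poisson semigroup is a limit of matrix algebras, together with its metric and its whole spectrum.
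\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rieffel's quantum Gromov--Hausdorff distance \cite{Ri04} and Latr\'emoli\`ere's propinquity \cite{La16} give a meaning to the statement that matrix algebras converge to a space. In the examples from physics the matrix algebras carry a Laplacian, and the metric is derived from it. Junge, Rezvani and Zeng \cite{JRZ} developed this dynamical point of view. To a semigroup $T_t=e^{-t\De}$ of completely positive maps they attach the gradient form and the Lipschitz norm
\begin{equation}\label{e:lip}
\begin{gathered}
2\Ga(a,b)=\De(a^*)b+a^*\De(b)-\De(a^*b),\qquad \Ga(a)=\Ga(a,a),\\
L(a)=\max\{\|\Ga(a)\|^{1/2},\|\Ga(a^*)\|^{1/2}\}.
\end{gathered}
\end{equation}
They proved that even dimensional noncommutative tori are limits of matrix algebras for these norms, uniformly over matrix coefficients. Their approximating algebras are finite versions of the tori, and the proof uses Fourier analysis on both sides. In this paper we ask which spaces are limits of this kind when no finite version is given in advance.

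Let us fix the objects. A \emph{Markov system} $(A,\tau,T)$ is a separable unital C$^*$-algebra with a faithful tracial state and a point-norm continuous semigroup $T_t=e^{-t\De}$ of unital completely positive (ucp) $\tau$-symmetric maps. We require that $\De$ has compact resolvent and kernel $\cz1$ on $L_2(A,\tau)$, and we list its eigenvalues with multiplicity as $0=\la_0<\la_1\le\cdots$. A \emph{matrix system} is a Markov system on a full matrix algebra $(M_k,\tr)$. Its generator is a Lindblad operator $\De x=\sum_j[h_j,[h_j,x]]$ with $h_j=h_j^*$. A system is \emph{regular} if it has a smooth subalgebra, its curvature is bounded below and $L$ defines a compact quantum metric space. It is \emph{completely regular} if the compactness is uniform over matrix coefficients; see Definition \ref{d:reg}.

Following \cite{JRZ}, matrix systems on $M_{k_n}$ converge to $A$ in the \emph{strong propinquity} if there are unital embeddings $\pi_n:M_{k_n}\to B(H_n)$ and $\pi_n':A\to B(H_n)$ such that the Hausdorff distance between the images of
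\[
\{x\in M_r(M_{k_n}):L_n(x)\le1\}\quad\text{and}\quad\{a\in M_r(A):L(a)\le 1\}
\]
tends to $0$, uniformly in $r$. We say that the \emph{traces converge} if $\|\pi_n(x_n)-\pi_n'(a)\|\to0$ implies $\tr(x_n)\to\tau(a)$. We also use \emph{spectral convergence}, which means that the algebras and generators converge in norm and that every eigenvalue $\la_j$ converges (Definition \ref{d:spec}). Recall that $\tau$ is \emph{quasidiagonal} if there are ucp maps $\vph_n:A\to M_{k_n}$, asymptotically multiplicative in norm, with $\tr\circ\vph_n\to\tau$ pointwise.

\begin{theorem}\label{t:nuc}
For a completely regular system $(A,\tau,T)$ the following are equivalent.
\begin{enumerate}
\item[(i)] The trace $\tau$ is quasidiagonal.
\item[(ii)] There are matrix systems converging to $A$ in the strong propinquity, with convergence of traces.
\item[(iii)] There are matrix systems as in {\rm(ii)} which also converge spectrally, and trace preserving ucp maps $\al_n:A''\to M_{k_n}$ such that $\|e^{-t\De_n}-\al_nT_t\al_n^*\|_{\cb}\to0$ for all $t>0$.
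\end{enumerate}
These conditions imply that $A$ is nuclear. If $A$ satisfies the UCT, they are equivalent to nuclearity.
\end{theorem}

Theorem \ref{t:nuc} applies to the heat semigroup on every closed connected Riemannian manifold and on noncommutative tori of every dimension. It excludes the reduced C$^*$-algebras of nonamenable groups. Our second result shows that spectral convergence is not restricted in this way. Call a Markov system \emph{matricial} if it is a spectral limit of matrix systems.

\begin{theorem}\label{t:free}
The reduced free product of two matricial systems is matricial.
\end{theorem}

This is a version of strong asymptotic freeness \cite{HT05,CM14} which includes the dynamics. The third result passes from spectra to metrics.

\begin{theorem}\label{t:prop}
Every regular matricial system is the limit of a sequence of matrix systems which converges both spectrally and, for the Lipschitz norms \eqref{e:lip}, in the quantum Gromov--Hausdorff propinquity.
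\end{theorem}

\begin{cor}\label{c:free}
Let $d\ge2$ and let $T_t\la(g)=e^{-t|g|}\la(g)$ be the Poisson semigroup on $C_r^*(\fz_d)$. There are Lindblad operators $\De_n$ on full matrix algebras $M_{k_n}$ such that $(M_{k_n},L_n)$ converges to $(C_r^*(\fz_d),L)$ in the propinquity, and $\De_n$ converges spectrally to the word length. In particular, for each integer $j\ge1$ exactly $2d(2d-1)^{j-1}$ eigenvalues of $\De_n$ tend to $j$. No sequence of matrix algebras converges to $C_r^*(\fz_d)$ in the strong propinquity.
\end{cor}

Finite dimensional approximation has been studied before for Lipschitz norms which are not required to come from a semigroup. Kerr and Li \cite{KL09} showed that, for their operator Gromov--Hausdorff distance, it is governed by exactness. Latr\'emoli\`ere \cite{La17} approximated nuclear quasidiagonal quantum metric spaces by finite dimensional ones, at the cost of weakening the Leibniz inequality. A carr\'e du champ leaves much less freedom, since one completely positive semigroup has to produce the metric and the spectrum.

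Let us describe the proof of Theorem \ref{t:free}. We do not fix a sample of a random matrix model. We work with the algebra of all equivariant matrix valued functions on $U(n)^2$, and with a diffusion on $U(n)^2$ which acts on words, for large $n$, like the free product semigroup. Computations of this type go back to Biane \cite{Bi97}; see also \cite{DHK}. The diffusion has unwanted small eigenvalues, caused by the fluctuations of traces. We remove them by running a very fast diffusion along the gradients of finitely many trace functions, which has almost no effect on words. We then delete the set where operator norms are wrong, using the expansion of small sets. In the discrete setting, the analogous fact that finite objects can have uniformly proper conditionally negative lengths and a nonamenable limit is due to Arzhantseva, Guentner and \v{S}pakula \cite{AGS}. For Theorem \ref{t:prop} we add one more Lindblad term $[h,[h,\cdot]]$. It disappears in the limit, but it forces all Lipschitz matrices to lie near the image of $A$.

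Section \ref{s:markov} contains the gradient estimates, and Section \ref{s:spec} the basic facts on spectral convergence. Theorem \ref{t:nuc} is proved in Section \ref{s:nuc} and Theorem \ref{t:free} in Section \ref{s:free}. In Section \ref{s:prop} we prove Theorem \ref{t:prop} and a more general form of Corollary \ref{c:free}.

\section{Markov systems and gradient forms}\label{s:markov}

Let $(A,\tau,T)$ be a Markov system and let $N=A''$ in the GNS representation. Each $T_t$ extends to a normal map on $N$. We write $\dom\De$ for the domain of the generator on $A$. Maps are extended to matrices over $A$ entrywise without change of notation, and $|x|^2=x^*x$. If $A$ is finite dimensional we put $\la_j=\infty$ for $j\ge\dim A$.

A \emph{channel} is a ucp map which is symmetric for the trace. For a channel $P$ let $V_P(x)=P(|x|^2)-|Px|^2\ge0$. The gradient form of the generator $(1-P)/s$ is
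\begin{equation}\label{e:jump}
\frac1{2s}\big(V_P(x)+|x-Px|^2\big).
\end{equation}
For $P=T_s$ we write $V_s$ for $V_P$, and $\Ga_s(x)$ for \eqref{e:jump}. A channel on $M_k$ has self-adjoint Kraus operators $h_j$, namely the real and imaginary parts of any Kraus operators. Then $1-P=\frac12\sum_j[h_j,[h_j,\cdot]]$.

A family of sets $S_r\subset M_r(A)$, $r\ge1$, is \emph{completely totally bounded} if it is uniformly bounded and, for each $\eps>0$, there is a finite dimensional subspace $F\subset A$ with $\dist(a,M_r(F))\le\eps$ for all $r$ and all $a\in S_r$. Sums, products and adjoints of such families are of the same kind. Maps with bounded cb-norms which tend to $0$ pointwise on $A$ tend to $0$ uniformly on such a family.

\begin{defn}\label{d:reg}
A Markov system is \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] There is a unital $^*$-subalgebra $\ax\subset\dom\De$ containing $T_t(N)$ for all $t>0$.
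\item[(R2)] There is $K\ge0$ with $\Ga(T_ta)\le e^{2Kt}T_t\Ga(a)$ for all $r$, $a\in M_r(\ax)$ and $t>0$.
\item[(R3)] The set $\dx_1$ is totally bounded, where
\[
\dx_r=\{a\in M_r(\ax):L(a)\le1,\ (\id\otimes\tau)(a)=0\}.
\]
\end{enumerate}
It is \emph{completely regular} if in addition $(\dx_r)$ is completely totally bounded.
\end{defn}

Condition (R2) is the Bakry--\'Emery bound $\Ga_2\ge-K\Ga$ \cite{BE85}. The last condition is a version of Kaad's matrix compactness \cite{Ka24}. The seminorm $L$ satisfies the Leibniz inequality because $\Ga$ comes from a derivation \cite{CS03}. We extend it to $A$ by closing its unit balls, which does not change any Hausdorff distance.

\begin{rem}\label{r:ex}
The heat semigroup of a closed connected Riemannian manifold is completely regular, with $\ax=C^\infty$. Indeed, (R2) follows from the scalar gradient estimate applied to the coordinates of $a\xi$, $\xi\in\cz^r$. Moreover $L(a)$ dominates the Lipschitz constant of $a$ for the operator norm, so a partition of unity gives the required subspaces. The heat semigroup of a noncommutative torus is also completely regular. Here $\Ga(a)=\sum_j|\partial_ja|^2$, the derivations $\partial_j$ commute with $T_t$, and Fej\'er means give the subspaces. All these algebras are nuclear and satisfy the UCT.
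\end{rem}

\begin{lemma}\label{l:poin}
In a regular system, for $y\in M_r(N)$, $a\in M_r(\ax)$ and $s>0$,
\begin{align}
\Ga(T_sy)&\le\frac{e^{2Ks}}{2s}V_s(y),\label{e:rev}\\
\|\Ga_s(a)\|&\le e^{2Ks}\|\Ga(a)\|+\frac s2\|\De a\|^2.\label{e:for}
\end{align}
\end{lemma}

\begin{proof}
We use the interpolation of Bakry and \'Emery. The derivative of $u\mapsto T_{s-u}(|T_ua|^2)$ is $-2T_{s-u}\Ga(T_ua)$, and (R2) gives
\[
e^{-2Ks}\Ga(T_sa)\le T_{s-u}\Ga(T_ua)\le e^{2Ks}T_s\Ga(a).
\]
Hence $2se^{-2Ks}\Ga(T_sa)\le V_s(a)\le2se^{2Ks}T_s\Ga(a)$. Together with $\|a-T_sa\|\le s\|\De a\|$ this proves \eqref{e:for}. For \eqref{e:rev} apply the lower bound to $a=T_\eta y$ at time $s-\eta$, use $V_{s-\eta}(T_\eta y)\le V_s(y)$, and let $\eta\to0$.
\end{proof}

By \eqref{e:rev}, $T_s$ is a compact map from $N$ to $A$ in a regular system. In a completely regular system the images under $T_s$ of the unit balls of $M_r(N)$ are completely totally bounded.

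\begin{lemma}\label{l:findim}
In a completely regular system, for every $\eps>0$ there is a finite dimensional $F\subset\ax$ such that every $a\in\dx_r$ is within $\eps$ of $\dx_r\cap M_r(F)$, for all $r$.
\end{lemma}

\begin{proof}
Given $\de>0$, choose $t\in(0,1)$ with $e^{Kt}\le1+\de$ and $\|a-T_ta\|\le\de$ on all $\dx_r$. Choose a finite dimensional $F_0$ such that each $a\in\dx_r$ is within $\de\sqrt t$ of some $f\in M_r(F_0)$. Then $\|a-T_tf\|\le2\de$, and $L(T_tf)\le L(T_ta)+L(T_t(a-f))\le(1+\de)^2$ by (R2) and \eqref{e:rev}. Subtract the mean of $T_tf$, divide by $(1+\de)^2$, and take $F=T_tF_0+\cz1$.
\end{proof}

\section{Spectral convergence}\label{s:spec}

Let $(B_n,\tau_n)$ be unital C$^*$-algebras with faithful traces. A \emph{model} of $(A,\tau)$ is a sequence of unital $^*$-preserving linear maps $\vph_n:A\to B_n$ such that, for all $a,b\in A$,
\[
\|\vph_n(ab)-\vph_n(a)\vph_n(b)\|\to0,\qquad\|\vph_n(a)\|\to\|a\|,\qquad\tau_n(\vph_n(a))\to\tau(a).
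\]
For pointwise bounded sequences the second condition follows from the other two, since $\tau$ is faithful. A model is a linear lift of an embedding $A\to\prod B_n/\bigoplus B_n$. It is therefore enough to construct it on a countable dense $^*$-subalgebra over $\mathbb{Q}[\mathrm i]$. This justifies the diagonal arguments below.

\begin{defn}\label{d:spec}
Markov systems on $B_n$ with generators $\De_n$ \emph{converge spectrally} to $(A,\tau,T)$ if there is a model $(\vph_n)$ such that
\begin{enumerate}
\item[(S1)] for each $a\in\dom\De$ there are $x_n\in\dom\De_n$ with $\|x_n-\vph_n(a)\|\to0$ and $\|\De_nx_n-\vph_n(\De a)\|\to0$;
\item[(S2)] $\la_j(\De_n)\to\la_j(\De)$ for every $j$.
\end{enumerate}
\end{defn}

It suffices to check (S1) on a countable set which is dense in the graph norm. By the min-max principle, (S1) already implies $\limsup_n\la_j(\De_n)\le\la_j(\De)$.

It is easier to work at a single time. Let $P$ be a channel on $A$ which is compact on $L_2$, and let $P_n$ be channels on $B_n$. We write $(B_n,P_n)\to(A,P)$ if there is a model with
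\begin{equation}\label{e:pair}
\|P_n\vph_n(a)-\vph_n(Pa)\|\to0\qquad(a\in A),
\end{equation}
and each approximation number of $P_n$ on $L_2$ converges to that of $P$.

Suppose that \eqref{e:pair} holds and that $\ux$ is a free ultrafilter. Then $L_2(A)$ is a subspace of the Hilbert space ultraproduct of the $L_2(B_n)$, and the self-adjoint operator $(P_n)_\ux$ has the form $P\oplus P'$. Its approximation numbers are the limits of those of $P_n$. So the condition on approximation numbers says that $P'=0$ for every $\ux$. Equivalently,
\begin{equation}\label{e:null}
\|P_nx_n\|_2\to0\quad\text{for every weakly null sequence }(x_n).
\end{equation}
Here \emph{weakly null} means that $\sup_n\|x_n\|_2<\infty$ and $\lge x_n,\vph_n(a)\rge\to0$ for all $a\in A$.

We call $(A,P)$ \emph{approximable} if it is a limit of channels on full matrix algebras. By a diagonal argument, a limit of approximable pairs is approximable.

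\begin{lemma}\label{l:disc}
Spectral convergence implies $(B_n,e^{-s\De_n})\to(A,T_s)$ for every $s>0$. Conversely, if $(A,T_s)$ is approximable for every $s>0$, then $(A,\tau,T)$ is matricial.
\end{lemma}

\begin{proof}
The first statement is the Trotter--Kato theorem in our setting. Let $a\in\dom\De$. The Bernstein polynomials $p$ of $u\mapsto T_ua$ on $[0,s]$ have coefficients in $\dom\De$ and satisfy $p(0)=a$, $p(s)=T_sa$ and $\sup_u\|p'(u)+\De p(u)\|\to0$. Lift the coefficients of $p$ by (S1) and apply Duhamel's formula to obtain \eqref{e:pair}. The approximation numbers are $e^{-s\la_j(\De_n)}$.

Conversely, if $(M_{k_n},P_n)\to(A,T_s)$ and $\De_n=(1-P_n)/s$, then
\begin{equation}\label{e:diag}
\|\De_n\vph_n(a)-\vph_n(\De a)\|\to\Big\|\frac{a-T_sa}s-\De a\Big\|,\qquad
\la_j(\De_n)\to\frac{1-e^{-s\la_j}}s.
\end{equation}
Let $s\to0$ along a diagonal sequence. Since $\la_1>0$, the kernel of $\De_n$ is eventually $\cz1$.
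\end{proof}

\begin{lemma}\label{l:typeI}
Suppose that $(B_n,P_n)\to(A,P)$, where each $B_n$ is a type {\rm I} von Neumann algebra of bounded degree with a normal trace. Then $(A,P)$ is approximable.
\end{lemma}

\begin{proof}
Such an algebra $(B,\tau)$ is a finite direct sum of matrix algebras over abelian von Neumann algebras. Hence a given finite subset of its unit ball is within $\de$, in norm, of a finite dimensional unital subalgebra $B_0$. Approximating the weights of $\tau|_{B_0}$ by rational numbers, we find a unital embedding $\iota:B_0\to M_k$ with $\tr\circ\iota=\tau(g\,\cdot)$, where $g$ is central in $B_0$ and $\|g-1\|\le\de$. Put
\[
\al(x)=(1-\de)\,\iota(E_{B_0}x)+\tau\big((1-(1-\de)g)x\big)1.
\]
This map is ucp and trace preserving. Since $\iota^*\iota(x)=gx$, on the given finite set $\al$ is multiplicative up to $O(\de)$ and $\|\al^*\al(x)-x\|=O(\de)$.

Choose such maps $\al_n$ on $B_n$, for growing finite sets and with $\de\to0$. Then $\al_n\vph_n$ gives a model, and the channels $\al_nP_n\al_n^*$ satisfy \eqref{e:pair}. They satisfy \eqref{e:null} because $\al_n^*$ preserves weakly null sequences.
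\end{proof}

\section{Approximation for nuclear C$^*$-algebras}\label{s:nuc}

The maps in the definition of a quasidiagonal trace need not have adjoints. We use the semigroup to correct this.

\begin{prop}\label{p:qd}
Let $(A,\tau,T)$ be a Markov system such that $T_t$ is a compact map from $N$ to $A$ for all $t>0$, and let $\tau$ be quasidiagonal. Then there are trace preserving ucp maps $\al_n:N\to M_{k_n}$ which form a model of $A$. They satisfy
\begin{equation}\label{e:inv}
\|T_t\al_n^*\al_n(y)-T_ty\|\to0\qquad(y\in N,\ t>0),
\end{equation}
and $(M_{k_n},\al_nT_s\al_n^*)\to(A,T_s)$ for all $s>0$. In particular $A$ is nuclear and the system is matricial.
\end{prop}

\begin{proof}
By compactness, $T_t$ sends bounded sequences in $N$ which tend to $0$ in $L_2$ to sequences which tend to $0$ in norm.

Let $\vph_n$ witness quasidiagonality. Fix $\eta>0$ and put $\beta_n=\vph_nT_\eta$. This is a normal ucp map on $N$. Write $\tr\circ\beta_n=\tau(g_n\,\cdot)$. Compactness of $T_\eta$ gives $\|g_n-1\|_1\to0$. Choose $\de_n\to0$ so that $e_n=1_{[0,1+\de_n]}(g_n)$ satisfies $\tau(1-e_n)\to0$. Then $\|\beta_n(1-e_n)\|\le\|T_\eta(1-e_n)\|\to0$. By the Cauchy--Schwarz inequality, the maps
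\[
\beta_n'(y)=(1+\de_n)^{-1}\beta_n(e_nye_n)
\]
satisfy $\|\beta_n'-\beta_n\|\to0$. Moreover $\beta_n'(1)\le1$, and $\si_n=\tau-\tr\circ\beta_n'$ is a positive functional. Therefore
\[
\al_n(y)=\beta_n'(y)+\frac{\si_n(y)}{\si_n(1)}\big(1-\beta_n'(1)\big)
\]
is ucp and trace preserving; the last term is omitted if $\si_n=0$. We have $\|\al_n-\vph_nT_\eta\|\to0$. Letting $\eta\to0$ slowly, we obtain a model.

Since $\|\al_n(a)\|_2\to\|a\|_2$ for $a\in A$, the positive contractions $\al_n^*\al_n$ tend strongly to the identity on $L_2$. This gives \eqref{e:inv}, and hence \eqref{e:pair} for $\al_nT_s\al_n^*$. If $(x_n)$ is weakly null, then $\al_n^*x_n\to0$ weakly in $L_2$, so $\|T_s\al_n^*x_n\|_2\to0$. This is \eqref{e:null}. Finally $T_t\al_n^*$ is a ucp map from $M_{k_n}$ to $A$, so \eqref{e:inv} shows that $A$ is nuclear.
\end{proof}

\begin{prop}\label{p:balls}
Let the system be completely regular, let $\al_n$ be as above, and let $L_n$ be the Lipschitz norm of $(1-P_n)/s$, where $P_n=\al_nT_s\al_n^*$. Let $\eps>0$. If $s$ is small, and then $n$ is large, the Hausdorff distance between $\al_n(\dx_r)$ and
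\[
\{x\in M_r(M_{k_n}):L_n(x)\le1,\ (\id\otimes\tr)(x)=0\}
\]
is at most $\eps$ for all $r$.
\end{prop}

\begin{proof}
Let $C_0$ bound the norms on all $\dx_r$. Below, $o(1)$ refers to $n\to\infty$ with $s$ fixed, and is uniform in $r$.

Take $F$ from Lemma \ref{l:findim}, for $\eps/2$, and let $b\in\dx_r\cap M_r(F)$. Since $F$ is finite dimensional, $\|\De b\|\le C_F$. For the same reason, asymptotic multiplicativity and \eqref{e:pair} show that the gradient form of $\al_n(b)$ is $\al_n(\Ga_s(b))+o(1)$. By \eqref{e:for}, applied to $b$ and $b^*$,
\[
L_n(\al_n(b))^2\le e^{2Ks}+\tfrac s2C_F^2+o(1).
\]
Rescaling $\al_n(b)$ gives one half of the assertion.

For the other half let $x\in M_r(M_{k_n})$ have mean zero. Put $y=\al_n^*x$ and $a=T_sy$. Then $a\in M_r(\ax)$ has mean zero and $\al_n(a)=P_nx$. By \eqref{e:jump},
\begin{equation}\label{e:close}
\|x-\al_n(a)\|\le\sqrt{2s}\,L_n(x).
\end{equation}
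The Kadison--Schwarz inequality for $\al_n^*$ and for $\al_n$ gives
\[
0\le\al_n(V_s(y))\le V_{P_n}(x)\le2sL_n(x)^2.
\]
The elements $V_s(y)$ with $\|y\|\le1$ form a completely totally bounded family. On it $T_t\al_n^*\al_n\to T_t$ uniformly by \eqref{e:inv}, and $T_t\to\id$ uniformly as $t\to0$. Applying $T_t\al_n^*$ to the last inequality, we obtain $\|V_s(y)\|\le2sL_n(x)^2+o(1)\|x\|^2$. The same holds for $y^*$, so \eqref{e:rev} yields
\[
L(a)\le e^{Ks}L_n(x)+o(1)\|x\|.
\]
Now $\|x\|\le\sqrt{2s}\,L_n(x)+C_0L(a)$ by \eqref{e:close}. We can therefore absorb the error term, and get $L(a)\le(e^{Ks}+o(1))L_n(x)$. Rescaling $a$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nuc}]
(ii)$\Rightarrow$(i). Let $E_n$ be a conditional expectation of $B(H_n)$ onto $\pi_n(M_{k_n})$, and put $\vph_n=\pi_n^{-1}E_n\pi_n'$. The distance from $\pi_n'(a)$ to $\pi_n(M_{k_n})$ tends to $0$ for $a\in\ax$, and hence for $a\in A$. So $\|\pi_n\vph_n(a)-\pi_n'(a)\|\to0$. Thus the ucp maps $\vph_n$ are asymptotically multiplicative and isometric, and $\tr\circ\vph_n\to\tau$.

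(i)$\Rightarrow$(iii). Fix $s$ and put $\De_n=(1-P_n)/s$ as above. By \eqref{e:inv} and complete total boundedness, $\|T_s\al_n^*\al_nT_s-T_{2s}\|_{\cb}\to0$. Hence $\|P_n^j-\al_nT_{js}\al_n^*\|_{\cb}\to0$ for every $j\ge1$. It follows that
\[
\|e^{-t\De_n}-\al_nT_t\al_n^*\|_{\cb}\le e^{-t/s}+\Big\|\sum_{j\ge1}e^{-t/s}\frac{(t/s)^j}{j!}T_{js}-T_t\Big\|_{\cb}+o(1),
\]
locally uniformly in $t>0$. The map $u\mapsto T_u$ is cb-norm continuous on $(0,\infty)$, again by complete total boundedness. So the first two terms tend to $0$ as $s\to0$, locally uniformly in $t>0$. Choose $s=s_n\to0$ slowly. Then the cb-norms in (iii) tend to $0$, the systems converge spectrally by \eqref{e:diag}, and the Hausdorff distances in Proposition \ref{p:balls} tend to $0$.

As in \cite{KL09,JRZ}, we obtain a common representation from Blanchard's theorem \cite[Theorem 3.2]{Bl97}: a separable unital nuclear continuous field over a compact metric space $X$ has a unital $C(X)$-linear embedding into $C(X,\mathcal O_2)$. Consider the algebra of all sequences $(x_n)\in\prod M_{k_n}$ such that $\|x_n-\al_n(a)\|\to0$ for some $a\in A$. It is a continuous field over $\mathbb N\cup\{\infty\}$. It is nuclear, being an extension of $A$ by $\bigoplus M_{k_n}$. The fibres of Blanchard's embedding are unital embeddings $\pi_n$ of $M_{k_n}$ and $\pi$ of $A$ into $\mathcal O_2$, with $\|\pi_n\al_n(a)-\pi(a)\|\to0$. This convergence is uniform on $(\dx_r)$. Adding the means back, we obtain convergence in the strong propinquity. The traces converge because the $\al_n$ preserve them.

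The implication (iii)$\Rightarrow$(ii) is trivial, and (i) implies nuclearity by Proposition \ref{p:qd}. Finally, every faithful trace on a separable nuclear C$^*$-algebra satisfying the UCT is quasidiagonal \cite[Theorem A]{TWW}.
\end{proof}

\section{Matrix algebras converge to free products}\label{s:free}

The free product of two Markov systems lives on the reduced free product $A^1*A^2$. Its semigroup acts on alternating products of centered elements by
\[
T_t(a_1\cdots a_l)=T_t^{i_1}(a_1)\cdots T^{i_l}_t(a_l),\qquad a_p\in A^{i_p},
\]
and is ucp by \cite{BD01}. The nonzero eigenvalues of its generator are the sums $\la^{i_1}_{j_1}+\dots+\la^{i_l}_{j_l}$ with $i_p\ne i_{p+1}$ and $j_p\ge1$. So it is again a Markov system. Most of this section is devoted to the following case.

\begin{prop}\label{p:core}
Let $(A,\tau,T)$ be the free product of two matrix systems. Then $(A,T_s)$ is approximable for every $s>0$.
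\end{prop}

Let the two systems be $B_i=M_{m_i}$ with $\De_i=\sum_j[h_{ij},[h_{ij},\cdot]]$. Fix orthonormal bases of $B_i\ominus\cz1$ consisting of self-adjoint eigenvectors. A \emph{word} is an alternating product $w=b_1\cdots b_l$ of basis elements, and $|w|=l$. The empty word is $1$. The words form an orthonormal basis of $L_2(A)$, and $\De w=\la(w)w$, where $\la(w)$ is the sum of the eigenvalues of the letters.

\subsection{A diffusion on the unitary group}
Let $n$ be a multiple of $m_1m_2$, and write $M_n=B_i\otimes M_{n/m_i}$ for $i=1,2$. Let $G=U(n)^2$, with Haar probability measure $\mu$. For $v=(v_1,v_2)\in G$ and $b\in B_i$ put $\hat b(v)=v_i(b\otimes1)v_i^*$. This extends to a $^*$-homomorphism $p\mapsto\hat p$ from the algebraic free product to $C(G,M_n)$. Strong asymptotic freeness \cite[Theorem 1.4]{CM14} states that, for each $p$,
\begin{equation}\label{e:cm}
\tr\hat p(v)\to\tau(p)\quad\text{and}\quad\|\hat p(v)\|\to\|p\|_A\quad\text{in probability as }n\to\infty.
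\end{equation}
Let $\bx\subset L_\infty(G,M_n)$ be the von Neumann algebra of functions satisfying
\[
f(uv_1y_1,uv_2y_2)=uf(v_1,v_2)u^*\qquad\big(u\in U(n),\ y_i\in1\otimes U(n/m_i)\big),
\]
with trace $\int\tr f\,d\mu$. It contains all $\hat p$, and is of type I and bounded degree. Its scalar valued elements are central. We call these functions, and the sets they define, \emph{invariant}. We also use the norm
\[
\|f\|_\sharp=\Big(\int\|f(v)\|^2d\mu(v)\Big)^{1/2}\ge\|f\|_2,
\]
for which symmetric Markov kernels on $G$ are contractions.

Give each factor $U(n)$ the metric $\lge X,Y\rge=n\operatorname{Tr}(X^*Y)$, and let $C\ge0$ be the Laplacian of $G$. For self-adjoint $X$, let $R_{i,X}$ be differentiation along $v_i\mapsto v_ie^{\mathrm itX}$. Then $C=-\sum_{i,a}R^2_{i,X_a}$, where $(X_a)$ is an orthonormal basis of the self-adjoint matrices. It satisfies $\sum_aX_aZX_a=\tr(Z)1$. Let $(Y_{ia})$ be the corresponding basis for $M_{n/m_i}$, and put
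\[
\lx_0=-\sum_{i,j,a}R^2_{i,\,h_{ij}\otimes Y_{ia}}.
\]
Both operators are symmetric diffusion generators. They act entrywise and commute with the symmetries defining $\bx$.

\begin{lemma}\label{l:words}
For every word $w$, as $n\to\infty$,
\[
\|\lx_0\hat w-\la(w)\hat w\|_\sharp\to0,\qquad\|C\hat w-2|w|\hat w\|_\sharp\to0.
\]
\end{lemma}

\begin{proof}
For a letter $b\in B_i$ we have $R_{i,X}\hat b=\mathrm i\,v_i[X,b\otimes1]v_i^*$. Hence $\lx_0\hat b=\widehat{\De_ib}$ and $C\hat b=2\hat b$. The terms in which both derivatives fall on one letter thus give $\la(w)\hat w$ and $2|w|\hat w$.

In the other terms the derivatives fall on letters $b,b'$ of the same $B_i$, separated by a nonempty word $u$ which begins and ends in the other algebra. For $\lx_0$, the sum over $a$ replaces $\hat u(v)$ by its conditional expectation onto $v_i(B_i\otimes1)v_i^*$. The coefficients of this expectation are $\tr\hat u$ and $\tr\widehat{cu}$, with $c$ a letter of $B_i$. For $C$, the sum over $a$ produces one of the factors $\tr\hat u$, $\tr\widehat{bu}$, $\tr\widehat{ub'}$, $\tr\widehat{bub'}$. In every case we get the trace of a nonempty word times a uniformly bounded matrix. These traces are bounded, and tend to $0$ in probability by \eqref{e:cm}.
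\end{proof}

Let $\px_D\subset\bx$ consist of the functions whose entries are polynomials of degree at most $D$ in each of $v_1,\bar v_1,v_2,\bar v_2$. We write $c_D$ for constants independent of $n$.

\begin{lemma}\label{l:poly}
The space $\px_D$ is invariant under $C$. We have $C\le c_D$ on $\px_D$, and $C\ge D+1$ on its orthogonal complement in $L_2(\bx)$. Moreover:
\begin{enumerate}
\item[(i)] $\dim\px_D\le c_D$, and $\|q\|_4\le c_D\|q\|_2$ for scalar valued $q\in\px_D$.
\item[(ii)] Every $f\in\px_D$ can be written as $f=\sum_{|w|\le2D}q_w\hat w$, with scalar valued $q_w\in\px_{2D}$. For $n$ large, $\sum_w\|q_w\|_2^2\le4\|f\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements of $\bx$ are functions on $PU(n)^2$. The highest weights $\nu\in\zz^n$ which occur on either factor therefore satisfy $\sum_p\nu_p=0$. Put $e(\nu)=\sum_p\max(\nu_p,0)$. The representation with highest weight $\nu$ occurs in $(\cz^n\otimes\overline{\cz^n})^{\otimes D}$ exactly when $e(\nu)\le D$. So $\px_D$ is the part of $L_2(\bx)$ where $e(\nu)\le D$ on both factors. The Casimir eigenvalue is
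\[
c(\nu)=\frac1n\sum_p\nu_p^2+\frac1{2n}\sum_{p,q}|\nu_p-\nu_q|.
\]
Since $\sum_q|\nu_p-\nu_q|\ge n|\nu_p|$, we have $e(\nu)\le c(\nu)\le2e(\nu)+2e(\nu)^2$. This proves the statements on $C$. In our normalization $PU(n)^2$ has Ricci curvature $1/2$. So $e^{-tC}$ is hypercontractive with constants independent of $n$ \cite{BE85}, which gives the $L_4$ estimate.

Let $f\in\px_D$. Average a polynomial expression for $f$ over $y_1,y_2$. The first fundamental theorem for vectors and covectors then shows that $f$ is a polynomial, of total degree at most $2D$, in the entries of the matrices $\hat b$, $b\in B_1\cup B_2$. Next average over conjugation by $U(n)$. By \cite{Pr76}, an equivariant polynomial map of matrices is a linear combination of monomials multiplied by products of traces of monomials. Thus $f$ is a linear combination of terms $\tr(\hat w_1)\cdots\tr(\hat w_l)\hat w$ with $|w_1|+\dots+|w_l|+|w|\le2D$. This bounds the dimension and gives the representation in (ii).

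By \eqref{e:cm}, the Gram matrix $(\tr(\hat w^*\hat w'))_{|w|,|w'|\le2D}$ is at least $1/2$ outside a set $S$ with $\mu(S)\to0$. By (i), $\int_S|q_w|^2d\mu\le c_D\,\mu(S)^{1/2}\|q_w\|_2^2$. Hence $\|f\|_2^2\ge(\frac12-o(1))\sum_w\|q_w\|_2^2$.
\end{proof}

\subsection{Removing the fluctuations}
Fix $D$. Let $1,q_1,\dots,q_J$ be an orthonormal basis of the scalar valued part of $\px_{2D}$, consisting of real functions with $Cq_j=\mu_jq_j$. By Lemma \ref{l:poly}, $J\le c_D$ and $1\le\mu_j\le c_D$. Let $\partial_j$ be differentiation along the vector field $\nabla q_j$, and put
\[
Q=\sum_{j=1}^J\partial_j^*\partial_j,\qquad\text{where}\quad\partial_j^*=-\partial_j+\mu_jq_j.
\]
This is another symmetric diffusion generator which commutes with the symmetries.

\begin{lemma}\label{l:Q}
For fixed $D$ and $w$, we have $\|\partial_j\hat w\|_\sharp+\|Q\hat w\|_\sharp=O(n^{-1/2})$.
\end{lemma}

\begin{proof}
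A tangent vector $X$ has operator norm at most $n^{-1/2}|X|$, and geodesics are translates of one-parameter groups. Hence
\[
\|d\hat w(X)\|\le c_wn^{-1/2}|X|,\qquad\|\operatorname{Hess}\hat w(X,X)\|\le c_wn^{-1}|X|^2.
\]
This bounds $\partial_j\hat w$, since $\int|\nabla q_j|^2d\mu=\mu_j$. With $q=q_j$,
\[
\partial_j^*\partial_j\hat w=-\operatorname{Hess}\hat w(\nabla q,\nabla q)-\tfrac12d\hat w(\nabla|\nabla q|^2)+\mu_jq\,d\hat w(\nabla q).
\]
The function $|\nabla q|^2=\mu_jq^2-\frac12C(q^2)$ belongs to $\px_{4D}$. By Lemma \ref{l:poly}, the $L_2$ norms of this function, of its gradient and of $q|\nabla q|$ are at most $c_D$.
\end{proof}

Let $r$ be a positive integer. Take $D=r^4$ and define
\[
\lx=\lx_0+\tfrac1rC+\kappa Q,\qquad W_r=\operatorname{span}\{w:|w|\le2D\}.
\]

\begin{lemma}\label{l:low}
There is $\kappa=\kappa(r)$ such that the following holds for all large $n$. If $f\in L_2(\bx)$, $\|f\|_2\le1$ and $\lge\lx f,f\rge\le r$, then $\|f-\hat p\|_2\le3/r$ for some $p\in W_r$.
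\end{lemma}

\begin{proof}
Let $f_D$ be the projection of $f$ onto $\px_D$. Since $\lge Cf,f\rge\le r^2$, we have $\|f-f_D\|_2\le1/r$. By Lemma \ref{l:poly}(ii),
\[
f_D=\hat p+g,\qquad p=\sum_wc_ww\in W_r,\qquad g=\sum_{w,j}c_{wj}q_j\hat w,
\]
where $\sum|c_w|^2+\sum|c_{wj}|^2\le4$. The $q_j$ have mean zero, and the functions $\tr(\hat w^*\hat w')$ converge to constants in $L_2$. Hence $\lge\hat p,g\rge=o(1)$.

Next, $\mu_jq_j\hat w=\partial_j^*\hat w+\partial_j\hat w$ and $\kappa\|\partial_jf\|_2^2\le r$. By Lemma \ref{l:Q},
\[
|\lge f,q_j\hat w\rge|\le\|\partial_jf\|_2\|\hat w\|_2+\|\partial_j\hat w\|_2\le2\sqrt{r/\kappa}+o(1).
\]
So $|\lge f,g\rge|\le c_D\sqrt{r/\kappa}+o(1)$. Choose $\kappa$ with $c_D\sqrt{r/\kappa}\le1/(2r^2)$. For large $n$, uniformly in $f$,
\[
\|g\|_2^2=\lge f,g\rge-\lge f-f_D,g\rge-\lge\hat p,g\rge\le r^{-2}+r^{-1}\|g\|_2.
\]
Therefore $\|g\|_2\le2/r$.
\end{proof}

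Fix $s>0$. Let $P=e^{-s\lx}$, a channel on $\bx$ given by a Markov kernel. Let $T^{(r)}$ be the map $w\mapsto e^{-s(\la(w)+2|w|/r)}w$. Lemmas \ref{l:words} and \ref{l:Q} and Duhamel's formula show that $\|P\hat w-\widehat{T^{(r)}w}\|_\sharp\to0$ as $n\to\infty$. Using also \eqref{e:cm} on the finite dimensional space $W_r$, we can choose $n=n(r)$ so that Lemma \ref{l:low} holds, together with the following.
\begin{enumerate}
\item[(a)] For $p,p'\in W_r$,
\[
|\lge\hat p,\hat p'\rge-\lge p,p'\rge|\le\tfrac1r\|p\|_2\|p'\|_2,\qquad\|P\hat p-\widehat{T^{(r)}p}\|_2\le\tfrac1r\|p\|_2.
\]
\item[(b)] There is an invariant set $S_r$ with $\mu(S_r)\le1/r$ such that, for $v\notin S_r$ and $p\in W_r$,
\[
\big|\|\hat p(v)\|-\|p\|\big|\le\tfrac1r\|p\|,\qquad\|(P\hat p)(v)-\widehat{T^{(r)}p}(v)\|\le\tfrac1r\|p\|.
\]
\end{enumerate}
Write $\bx_r$ and $P_r$ for the resulting algebra and channel.

\begin{lemma}\label{l:null}
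Let $x_r\in L_2(\bx_r)$ satisfy $\|x_r\|_2\le1$ and $\lge x_r,\hat w\rge\to0$ for every word $w$. Then $\|P_rx_r\|_2\to0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:low} to $1_{[0,r]}(\lx)x_r$. By (a) we obtain $p_r\in W_r$, bounded in $L_2$, with $\|P_rx_r-\widehat{T^{(r)}p_r}\|_2\to0$. Since $\la(w)\to\infty$, the sequence $T^{(r)}p_r$ is relatively compact in $L_2(A)$. For each word $w$,
\[
\lge T^{(r)}p_r,w\rge=\lge x_r,P_r\hat w\rge+o(1)\to0.
\]
So all its limit points are $0$.
\end{proof}

\subsection{Removing the exceptional set}
The operator norms in $\bx_r$ are still too large, because of the set $S_r$. We enlarge this set until it is hard to enter from every remaining point. The argument is the usual pruning of an expander.

\begin{lemma}\label{l:prune}
Let $\de>0$. For large $r$ there is an invariant set $S\supset S_r$ with $\mu(S)\le2/r$ and $P_r1_S\le\de$ outside $S$.
\end{lemma}

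\begin{proof}
If $S$ runs through invariant sets of positive measure tending to $0$, then Lemma \ref{l:null} applies to $1_S/\sqrt{\mu(S)}$, because each $\hat w$ is uniformly bounded. Hence, for large $r$,
\begin{equation}\label{e:sse}
\lge1_S,P_r1_S\rge\le\tfrac\de2\,\mu(S)\quad\text{for all invariant $S$ with }\mu(S)\le\tfrac2r(1+\tfrac1\de).
\end{equation}
Put $S^0=S_r$ and $S^{j+1}=S^j\cup\{P_r1_{S^j}>\de\}$. Suppose that $\mu(S^j)\le2/r$. By Markov's inequality, \eqref{e:sse} applies to $S^{j+1}$. On $S^{j+1}\setminus S^0$ we have $P_r1_{S^{j+1}}>\de$. Thus
\[
\de\big(\mu(S^{j+1})-\mu(S^0)\big)\le\tfrac\de2\,\mu(S^{j+1}),
\]
and so $\mu(S^{j+1})\le2/r$. Take $S=\bigcup_jS^j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:core}]
Apply Lemma \ref{l:prune} with $\de=\de_r\to0$ slowly, and let $z=1-1_S$. This is a central projection of $\bx_r$ with trace tending to $1$. By (a) and (b), the $^*$-homomorphisms $p\mapsto z\hat p$ define a model of $A$ in the algebras $z\bx_r$ with their normalized traces. The map
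\[
P_r'(f)=zP_r(f)+zP_r(1-z)\,f\qquad(f\in z\bx_r)
\]
is a channel on $z\bx_r$. Since $\|zP_r(1-z)\|\le\de_r$ and $P_r$ is a Markov kernel,
\[
\|P_r'(z\hat p)-zP_r\hat p\|\le2\de_r\sup_v\|\hat p(v)\|.
\]
The supremum is bounded independently of $r$. Together with (b), this gives \eqref{e:pair} with limit $T_s$. On $L_2(z\bx_r)$ the operators $P_r'$ and $zP_r$ differ by at most $\de_r$, so Lemma \ref{l:null} gives \eqref{e:null}. Thus $(z\bx_r,P_r')\to(A,T_s)$, and Lemma \ref{l:typeI} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
Let matrix systems $(B_n^i,\De_n^i)$ converge spectrally to $A^i$, for $i=1,2$. We use the theorem of Skoufranis \cite{Sk15}, in the form given by Pisier \cite{Pi16}: if two free families each converge in moments and in norm, then so does their union, and the limit is the reduced free product. Hence the two models combine to a model of $A^1*A^2$ in $B_n^1*B_n^2$.

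Fix $s>0$. By Lemma \ref{l:disc}, the channels $e^{-s\De_n^1}*e^{-s\De_n^2}$ satisfy \eqref{e:pair} on alternating products of centered elements, and hence everywhere. Since $\la_1(\De^i_n)\to\la_1^i>0$, the sums of eigenvalues below a given level have a bounded number of terms. So the eigenvalues of the free products converge as well. Thus $(A^1*A^2,T_s)$ is a limit of pairs which are approximable by Proposition \ref{p:core}. It is therefore approximable, and Lemma \ref{l:disc} completes the proof.
\end{proof}

\begin{rem}
Consider $C[-2,2]$ with the semicircle law, and the semigroup which multiplies the $k$th orthonormal polynomial by $e^{-tk}$. It satisfies the hypotheses of Proposition \ref{p:qd}, since that polynomial has supremum norm $k+1$. By Theorem \ref{t:free}, the free Ornstein--Uhlenbeck semigroup on a finite semicircular system is matricial.
\end{rem}

\section{Application to Gromov--Hausdorff propinquity}\label{s:prop}

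We recall the estimate from \cite{La16} which we use. Let $A$ and $B$ be Leibniz quantum compact metric spaces. A \emph{bridge} is given by faithful unital representations $\pi_A,\pi_B$ on one Hilbert space and an operator $\omega$, which for us is a positive contraction. Its \emph{reach} is the Hausdorff distance between
\[
\{\pi_A(a)\omega:a=a^*,\ L_A(a)\le1\}\quad\text{and}\quad\{\omega\pi_B(b):b=b^*,\ L_B(b)\le1\}.
\]
Its \emph{height} is at most $\eps$ if every state of $A$ or $B$ is within $\eps$, in the metric dual to the Lipschitz norm, of a vector state given by a unit vector fixed by $\omega$. The propinquity is at most the maximum of the reach and the height.

\subsection{Cut-off operators}
Let $\vph_n:A\to M_{k_n}$ be a model. Let $X\subset A$ be a finite set of self-adjoint contractions, and let $F_j$ be the span of the products of at most $j$ elements of $X$, with $F_0=\cz1$. Fix $m\ge1$ and $\eta>0$. Let $\rho$ be a unital representation of $M_{k_n}$, and let $\xi$ be a unit vector whose state dominates $\eta\tr$. Let $e_j$ be the projection onto $\rho\vph_n(F_j)\xi$. As in the usual construction of quasicentral approximate units, put
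\[
h_\xi=\frac1m\sum_{j=0}^{m-1}e_j.
\]
Then $0\le h_\xi\le1$ and $h_\xi\xi=\xi$.

\begin{lemma}\label{l:cut}
For $x\in X$, uniformly in $(\rho,\xi)$ as $n\to\infty$,
\begin{equation}\label{e:comm}
\|[h_\xi,\rho\vph_n(x)]\|\le\frac2m+o(1),\qquad\|[h_\xi,[h_\xi,\rho\vph_n(x)]]\|\le\frac2{m^2}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For $a\in F_m$ and large $n$ we have $\|\rho\vph_n(a)\xi\|\ge\sqrt\eta\,\|\vph_n(a)\|_2\ge c\|a\|$, with $c>0$ independent of $n,\rho,\xi$. Asymptotic multiplicativity then gives $\|(1-e_{j+1})\rho\vph_n(x)e_j\|\to0$ for $j<m$. So, up to $o(1)$, the self-adjoint contraction $\rho\vph_n(x)$ is tridiagonal with respect to $e_0,e_1-e_0,\dots,1-e_{m-1}$. On these blocks $h_\xi$ takes the values $1,1-\frac1m,\dots,0$. Taking a commutator with $h_\xi$ kills the diagonal and multiplies the two other diagonals by $\pm1/m$.
\end{proof}

We use these operators twice: first as a Lindblad term, and then in the bridge.

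\begin{lemma}\label{l:jump}
For each $n$ there are $l\ge1$ and a positive contraction $h\in M_{k_n}\otimes M_l$ which satisfies \eqref{e:comm}, with $\rho(y)=y\otimes1$, and
\[
\dist(y,\vph_n(F_m))\le3\,\|[h,y\otimes1]\|\qquad(y\in M_{k_n}).
\]
\end{lemma}

\begin{proof}
Choose finitely many functionals $f$ of norm one which vanish on $\vph_n(F_m)$, such that $\max_f|f(y)|\ge\frac12\dist(y,\vph_n(F_m))$ for all $y$. If $\vph_n(F_m)=M_{k_n}$, take $h=0$. Write $f(y)=\lge(y\otimes1)\xi_0,\zeta_0\rge$ with unit vectors in $\cz^{k_n}\otimes\cz^{k_n}$. Let $\Omega$ be a unit trace vector, and put $\xi=(\xi_0\oplus\Omega)/\sqrt2$ and $\zeta=\zeta_0\oplus0$. The state of $\xi$ dominates $\frac12\tr$. Since $\zeta$ is orthogonal to $\vph_n(F_m)\xi$, we have $h_\xi\zeta=0$. Thus
\[
|\lge[h_\xi,y\otimes1]\xi,\zeta\rge|=|f(y)|/\sqrt2.
\]
Let $h$ be the direct sum of the operators $h_\xi$.
\end{proof}

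\begin{lemma}\label{l:bridge}
Let $\eps\in(0,1)$. For large $n$ there are faithful unital representations $\pi$ of $A$ and $\pi_n$ of $M_{k_n}$ on one Hilbert space, and a positive contraction $\omega$, such that
\[
\|\pi(x)\omega-\omega\pi_n\vph_n(x)\|\le\eps\qquad(x\in X).
\]
Moreover, every state of either algebra is within $\eps$ in norm of a vector state given by a unit vector fixed by $\omega$.
\end{lemma}

\begin{proof}
Take $\eta=\eps/2$ and $m>2/\eps$. Consider the restrictions to $F_{2m}$ of the states $\si$ of $A$, and of the functionals $\si'\circ\vph_n$, where $\si'$ is a state of $M_{k_n}$. These form two compact convex sets. Their support functions at a self-adjoint $a$ are $\max\operatorname{sp}(a)$ and $\max\operatorname{sp}(\vph_n(a))$, so their Hausdorff distance $\de_n$ tends to $0$.

Consider all pairs $(\si,\si')$ with $\si\ge\eta\tau$, $\si'\ge\eta\tr$ and $\|(\si-\si'\vph_n)|_{F_{2m}}\|\le\de_n$. By mixing with the traces, we see that every state of either algebra is within $2\eta$ of a member of such a pair.

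For each pair let $(\pi,\xi)$ and $(\rho,\xi')$ be the two GNS representations, with countably infinite multiplicity. The map $\rho\vph_n(a)\xi'\mapsto\pi(a)\xi$, $a\in F_m$, is isometric up to $o(1)$, because the two Gram matrices are close and uniformly positive definite. By the Gram--Schmidt process, it differs by $o(1)$ from the restriction of a unitary $U$ with $U\xi'=\xi$. On the range of $h_{\xi'}$ we have $\pi(x)U=U\rho\vph_n(x)+o(1)$ for $x\in X$. Put $\pi_n=U\rho(\cdot)U^*$ and $\omega=Uh_{\xi'}U^*$. Then $\omega\xi=\xi$, and Lemma \ref{l:cut} gives $\|\pi(x)\omega-\omega\pi_n\vph_n(x)\|\le2/m+o(1)$. All errors are uniform in the pair. Take the direct sum over all pairs.
\end{proof}

\subsection{Convergence of the metrics}

\begin{proof}[Proof of Theorem \ref{t:prop}]
Let $C_0$ bound the norm on $\dx_1$ and let $\eps\in(0,1)$. Choose a finite $\eps$-net $Y$ in the self-adjoint part of $\dx_1$. By \eqref{e:for} we can choose $s$ so small that
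\[
e^{Ks}\le1+\eps,\qquad\sqrt{2s}\le\eps,\qquad\|\Ga_s(b)\|\le1+\eps\quad(b\in Y).
\]
Let $X$ contain $b/\|b\|$ for every nonzero $b$ in $Y$ or in a prescribed finite set of self-adjoint elements of $\dom\De$. Choose $m$ with $4/\sqrt m\le\eps$ and $4C_0^2/m\le\eps$.

By Lemma \ref{l:disc} there are channels with $(M_{k_n},P_n)\to(A,T_s)$. Take $h$ from Lemma \ref{l:jump}. Identify $M_{k_n}$ with $M_{k_n}\otimes1$ and let $E=\id\otimes\tr$. On the full matrix algebra $M_{k_n}\otimes M_l$ define the Lindblad operator
\begin{equation}\label{e:gen}
\De_n=\frac1s(1-P_nE)+n(1-E)+m[h,[h,\cdot]].
\end{equation}
Its gradient form is a sum of three positive terms. The first two are given by \eqref{e:jump}, and the third is $m|[h,x]|^2$. By \eqref{e:pair} and \eqref{e:comm}, for $b\in Y$ and large $n$,
\begin{equation}\label{e:up}
L_n(\vph_n(b))^2\le\|\Ga_s(b)\|+4C_0^2/m+o(1)\le1+3\eps.
\end{equation}

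\emph{Claim.} Let $(x_n)$ be a bounded sequence of self-adjoint matrices of trace zero. Let $\ux$ be a free ultrafilter, and suppose that $\ell=\lim_\ux L_n(x_n)<\infty$. Then there is a self-adjoint $a\in\ax$ with
\[
\tau(a)=0,\qquad L(a)\le(1+\eps)\ell,\qquad\lim\nolimits_\ux\|x_n-\vph_n(a)\|\le3\eps\ell.
\]

Put $y_n=Ex_n$. The second term of \eqref{e:gen} gives $\|x_n-y_n\|\to0$ along $\ux$. The third gives $\lim_\ux\|[h,y_n]\|\le\ell/\sqrt m$. By Lemma \ref{l:jump}, and since $F_m$ is finite dimensional, there is $p\in F_m$ with
\begin{equation}\label{e:p}
\lim\nolimits_\ux\|y_n-\vph_n(p)\|\le\eps\ell.
\end{equation}
The model embeds $N$ into the tracial ultraproduct of the algebras $M_{k_n}$. Let $E_N$ be the conditional expectation onto $N$, and let $\mathbf y=(y_n)_\ux$ and $y=E_N\mathbf y$. Then $\|y-p\|\le\eps\ell$. Since there is no additional spectrum in the limit, the channel $\mathbf P=(P_n)_\ux$ equals $T_sE_N$. The first term of \eqref{e:gen} gives
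\[
\|\mathbf y-T_sy\|\le\sqrt{2s}\,\ell,\qquad V_s(y)\le T_sE_N(|\mathbf y|^2)-|T_sy|^2=V_{\mathbf P}(\mathbf y)\le2s\ell^2.
\]
Put $a=T_sy$. By \eqref{e:rev}, $L(a)\le e^{Ks}\ell$. Applying $E_N$ to the first inequality gives $\|y-a\|\le\eps\ell$, so $\|p-a\|\le2\eps\ell$. Both $p$ and $a$ lie in $A$, where the model is asymptotically isometric. With \eqref{e:p}, this proves the claim.

Apply the claim to sequences of norm one. It shows that for large $n$,
\begin{equation}\label{e:diam}
\|x-\tr(x)1\|\le(2C_0+4)L_n(x)\qquad(x=x^*).
\end{equation}
Thus sequences of trace zero with $L_n(x_n)\le1$ are bounded, and the claim applies to them. It follows that, for large $n$, every self-adjoint $x$ with $L_n(x)\le1$ is within $(C_0+5)\eps$ of $\vph_n(Y)+\mathbb R1$.

Now apply Lemma \ref{l:bridge} to the model $\vph_n\otimes1$. By the last statement, \eqref{e:up} and the choice of $Y$, the reach of this bridge is $O(\eps)$. By \eqref{e:diam} and the bound $C_0$, so is its height. The implied constants depend only on $C_0$.

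Finally, let $a$ belong to the prescribed subset of $\dom\De$. By \eqref{e:comm},
\[
\limsup_n\|\De_n\vph_n(a)-\vph_n(\De a)\|\le\Big\|\frac{a-T_sa}s-\De a\Big\|+\frac{2\|a\|}m.
\]
Since $\De_n\ge(1-P_nE)/s$ on $L_2$, we also have $\liminf_n\la_j(\De_n)\ge(1-e^{-s\la_j})/s$. Let $\eps\to0$, let the prescribed sets increase to a set which is dense in the graph norm, and take a diagonal sequence. It converges in the propinquity and satisfies (S1) and $\liminf_n\la_j(\De_n)\ge\la_j$. Hence it converges spectrally.
\end{proof}

\begin{cor}\label{c:groups}
Let $G_1,\dots,G_d$ be finitely generated groups of polynomial growth. Let $\psi_i$ be conditionally negative length functions on them, with $\psi_i(g)\ge c|g|^\beta$ for some $c,\beta>0$. On $G=G_1*\dots*G_d$, let $\psi(g)$ be the sum of the lengths $\psi_i$ of the syllables of $g$. Then $C_r^*(G)$, with the semigroup $T_t\la(g)=e^{-t\psi(g)}\la(g)$, is a limit of matrix systems both spectrally and in the propinquity. If $G$ is not amenable, it is not a limit of matrix algebras in the strong propinquity.
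\end{cor}

\begin{proof}
Each $G_i$ is amenable and residually finite, so the regular representations of its finite quotients show that its trace is quasidiagonal. Since $\sum_{g\in G_i}e^{-t\psi_i(g)}<\infty$, Proposition \ref{p:qd} applies to each factor. By Theorem \ref{t:free}, the system on $C_r^*(G)$ is matricial.

We check that it is regular. The group $G$ has rapid decay \cite{Jo90}, and $c'|g|^{\min(\beta,1)}\le\psi(g)\le c''|g|^2$. So (R1) holds for the algebra $\ax$ of rapidly decreasing functions. Junge and Mei \cite{JM10} show that semigroups of Fourier multipliers satisfy (R2) with $K=0$. They also prove that, on a group with rapid decay, a conditionally negative length bounded below by a power of the word length makes $\cz G$ a compact quantum metric space for the carr\'e du champ. Since $\cz G$ is dense in $\ax$ for $\|\cdot\|+L$, this is (R3). Now Theorem \ref{t:prop} applies.

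Convergence in the strong propinquity would make $C_r^*(G)$ quasidiagonal, by the first step of the proof of Theorem \ref{t:nuc}. By Rosenberg's theorem \cite[Chapter 7]{BO08}, $G$ would then be amenable.
\end{proof}

Corollary \ref{c:free} is the case $G_i=\zz$ and $\psi_i(k)=|k|$.

\begin{rem}
Our construction gives no bound on the sizes of the matrices, and no lower curvature bound for the approximating systems. We do not know whether the matrix systems in Corollary \ref{c:free} can be chosen with $\Ga_2\ge0$, like the finite tori of \cite{JRZ}.
\end{rem}

\end{document}
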